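\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\bdy}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\re}{{\sf Re}}
\newcommand{\im}{{\sf Im}}
\newcommand{\poi}{{\sf p}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Complex geodesics and a lemma on discs]{Complex geodesics, their continuous extension, \\
 and a lemma on analytic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

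\begin{abstract}
Bharali proved that the complex geodesics of a bounded convex domain with $\smoo^1$-smooth
boundary extend continuously to the closed disc, provided the boundary is not too flat in the
complex-tangential directions. We give a short proof that rests on one explicit analytic disc and
the minimum principle for harmonic functions. It needs no estimate for the Kobayashi metric, no
Hardy--Littlewood lemma and none of Lempert's theory. The same proof gives Nikolov's recent
extension of the theorem to all bounded $\C$-strictly convex domains.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Write $\D$ for the open unit disc, $\poi$ for its Poincar\'e distance, and $K_\OM$ for the
Kobayashi distance of a bounded domain $\OM\subset\Cn$. A \emph{complex geodesic} of $\OM$ is a
holomorphic map $f:\D\to\OM$ satisfying $K_\OM(f(a),f(b))=\poi(a,b)$ for all $a,b\in\D$. This note
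gives an elementary way of showing that such maps are continuous up to $\bdy\D$.
\smallskip

Continuity up to $\bdy\D$ was established by Lempert \cite{lempert} for strongly convex domains
with $\smoo^3$-smooth boundary, and by Mercer \cite{mercer} for $m$-convex domains. It can fail
for a convex domain with $\smoo^\infty$-smooth boundary \cite[Example~1.2]{bharali}. Bharali
found a sufficient condition that permits boundary points of infinite type. It is phrased using
the following notion from \cite{bharali}, in which
$H_w(\bdy\OM):=T_w(\bdy\OM)\cap iT_w(\bdy\OM)$.

\begin{definition}\label{D:supp}
Suppose $\OM\subset\Cn$, $n\geq 2$, is a bounded convex domain whose boundary is
$\smoo^1$-smooth, and $F$ is a smooth real function near $0\in\C^{n-1}$ that vanishes at $0$
together with its differential. Then $\OM$ is \emph{supported from the outside by $F$} if some
neighbourhood $W$ of $0\in\Cn$ has the following property. For every $w\in\bdy\OM$ there is a
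unitary map $U_w$, taking $H_w(\bdy\OM)$ onto $\{z_n=0\}$ and the inward unit normal at $w$ to
$(0,\dots,0,i)$, such that
\[
 \im(z_n)\,\geq\,F(z') \quad\text{for all } (z',z_n)\in W\cap U_w(\overline\OM-w).
\]
\end{definition}

For $\alpha>0$, put $\varPsi_\alpha(x):=e^{-1/x^\alpha}$ when $x>0$, and $\varPsi_\alpha(0):=0$.

\begin{result}[Bharali, {\cite[Theorem~1.4]{bharali}}]\label{R:bharali}
If $\OM$ is as above and is supported from the outside by $F(z')=C\varPsi_\alpha(\|z'\|^\alpha)$,
where $C>0$ and $0<\alpha<1$, then all complex geodesics of $\OM$ have continuous extensions to
$\overline\D$.
\end{result}

The proof in \cite{bharali} bounds the derivative of a geodesic by combining Graham's estimate
for the Kobayashi metric \cite{graham}, an estimate for the radii of the affine discs in $\OM$,
and Mercer's estimate for the distance from the geodesic to $\bdy\OM$ \cite{mercer}. A lemma of
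Hardy--Littlewood type then applies, as the bound is integrable when $\alpha<1$.
\smallskip

Later work has centred on a qualitative hypothesis. A convex domain $\OM$ is
\emph{$\C$-strictly convex} if the complex line through any two distinct points of
$\overline\OM$ meets $\OM$. For bounded domains of this kind, continuous extension was proved by
Zimmer \cite{zimmer} when $\bdy\OM$ is $\smoo^{1,\alpha}$-smooth, and by Maitra \cite{maitra}
under a Dini-type smoothness condition. Bharali and Masanta \cite{bharaliMasanta} treated
certain non-smooth domains by pluripotential theory, and Nikolov and Sarkar \cite{nikolovSarkar}
treated all bounded strictly convex domains. Very recently, Nikolov
\cite[Corollary~5]{nikolov26} obtained the conclusion for every bounded $\C$-strictly convex
domain. His work is the closest to ours, and its main step is as follows.

\begin{result}[Nikolov, {\cite[Lemma~3]{nikolov26}}]\label{R:nikolov}
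Let $\OM\varsubsetneq\Cn$ be a convex domain and $o\in\OM$. If the complex line through two
distinct points $p,q\in\bdy\OM$ meets $\OM$, then
\[
 \limsup_{(z,w)\to(p,q)}\big(K_\OM(o,z)-K_\OM(z,w)\big)\,<\,\infty.
\]
\end{result}

This is deduced from Lempert's theorem that the Carath\'eodory and Kobayashi distances of a
convex domain agree, together with the convexity of Kobayashi balls and the two-constants
theorem. From it Nikolov derives the visibility property of $\OM$, by a criterion in \cite{BNT},
and then the continuity of geodesics, by a result in \cite{nikolov23}.
\smallskip

We shall prove the theorems of Bharali and Nikolov on continuous extension without using any of
the results mentioned so far.

\begin{theorem}\label{T:main}
Let $\OM\subset\Cn$ be a bounded convex domain. Assume that
\begin{itemize}
 \item[$a)$] $n\geq 2$, $\bdy\OM$ is $\smoo^1$-smooth, and $\OM$ is supported from the outside
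 by a function $F$ with $F(z')>0$ for $z'\neq 0$; or, more generally, that
 \item[$b)$] $\OM$ is $\C$-strictly convex.
\end{itemize}
Then each complex geodesic of $\OM$ extends to a continuous map on $\overline\D$.
\end{theorem}

\begin{remark}
Case $(a)$ contains Result~\ref{R:bharali}, and allows every $\alpha>0$. It also covers the
function $C\varPsi_\alpha(\|z'\|)$, which is the one used in the proofs in \cite{bharali}.
\end{remark}

\begin{remark}
Only the proof of Theorem~\ref{T:main} is offered as new. The inequality \eqref{E:key} that it
aims for is that of Result~\ref{R:nikolov}, for points on a geodesic. Our observation is that,
being an \emph{upper} bound for $K_\OM(o,z)$, this inequality can be proved by exhibiting a
disc. Lempert's theorem is therefore not needed. All that we use about $K_\OM$ is that it is a
continuous distance and that $K_\OM(g(a),g(b))\leq\poi(a,b)$ for holomorphic $g:\D\to\OM$.
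Continuity follows from \eqref{E:key} by the classical limit that defines the horocycles of
$\D$, with no appeal to visibility. That last step is in the spirit of the horosphere arguments
for the Wolff--Denjoy theorem due to Budzy\'nska \cite{budzynska} and Abate--Raissy
\cite{abateRaissy}.
\end{remark}

The disc is constructed in Section~\ref{S:disc}, and Theorem~\ref{T:main} is deduced in
Section~\ref{S:proof}.

\section{A lemma on analytic discs}\label{S:disc}

Let $\OM\subset\Cn$ be a bounded convex domain, and let $d_\OM(z)$ be the Euclidean distance
from $z$ to $\bdy\OM$. Denote by $\mathcal{L}$ the set of real-affine functions
$\ell:\Cn\to\R$ that are positive on $\OM$ and have $\|\nabla\ell\|=1$. Since each point outside
$\OM$ lies on a real hyperplane that misses $\OM$,
\begin{equation}\label{E:convex}
 \OM=\bigcap_{\ell\in\mathcal{L}}\{\ell>0\}
 \qquad\text{and}\qquad
 d_\OM(z)=\inf_{\ell\in\mathcal{L}}\ell(z) \quad\text{for } z\in\OM.
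\end{equation}

The lemma below says that if the complex line through two points of an analytic disc reaches well
into $\OM$, then one of these points can be moved well into $\OM$ while the other stays fixed. Its
two ingredients, convex combinations of discs and the functions $Q_c$, are familiar from the
theory of extremal discs; see \cite{lempert} and \cite[Chapter~11]{JP}.

\begin{lemma}\label{L:disc}
Let $f:\D\to\OM$ be holomorphic, let $a,b\in\D$ be distinct, and let $\lambda\in\C$ be such that
\[
 y\,:=\,f(a)+\lambda\big(f(b)-f(a)\big)\,\in\,\OM.
\]
Put $\eps:=\big(4+(1+|\lambda|)^2\big)^{-1}$. Then there is a holomorphic map $g:\D\to\OM$ with
\[
 g(a)=f(a) \qquad\text{and}\qquad d_\OM(g(b))\,\geq\,\eps\,d_\OM(y).
\]
\end{lemma}
\begin{proof}
After an automorphism of $\D$ and a translation of $\Cn$, we may assume that $b=0$ and $f(a)=0$.
Thus $a\neq 0$, $0\in\OM$ and $y=\lambda f(0)$. For $c\in\C$, the function
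\[
 Q_c(\zt)\,:=\,(\zt-c)(\zt^{-1}-\overline{c})
\]
equals $|\zt-c|^2$ on $\bdy\D$, and has at most a simple pole at $0$, with residue $-c$. Define
\begin{equation}\label{E:disc}
 g(\zt)\,:=\,\eps\,Q_{-\lambda a}(\zt)\,f(\zt)+\eps\,Q_a(\zt)\,y.
\end{equation}
The residue of $g$ at $0$ is $\eps(\lambda af(0)-ay)=0$, so $g$ is holomorphic on $\D$. Both
terms vanish at $a$, so $g(a)=0=f(a)$.
\smallskip

Fix $\ell\in\mathcal{L}$. Given $\xi\in\bdy\D$, the numbers $s:=\eps|\xi+\lambda a|^2$ and
$t:=\eps|\xi-a|^2$ are non-negative, and $s+t\leq 1$ by the choice of $\eps$. Hence, for all
$\zt\in\D$,
\[
 \ell\big(sf(\zt)+ty\big)\,=\,(1-s-t)\,\ell(0)+s\,\ell(f(\zt))+t\,\ell(y)\,\geq\,t\,\ell(y).
\]
As $f$ is bounded, $g(\zt)-(sf(\zt)+ty)\to 0$ when $\zt\to\xi$. Therefore
\[
 \liminf_{\zt\to\xi}\,\ell(g(\zt))\,\geq\,t\,\ell(y)\,=\,
 \eps\big(1+|a|^2-2\,\re(\overline{a}\xi)\big)\ell(y).
\]
This holds at every $\xi\in\bdy\D$, so the minimum principle for harmonic functions gives
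\[
 \ell(g(\zt))\,\geq\,\eps\big(1+|a|^2-2\,\re(\overline{a}\zt)\big)\ell(y)\,>\,0
 \quad\forall\zt\in\D.
\]
In particular, $\ell(g(0))\geq\eps\,\ell(y)$. Since $\ell\in\mathcal{L}$ was arbitrary,
\eqref{E:convex} shows that $g(\D)\subset\OM$ and that $d_\OM(g(0))\geq\eps\,d_\OM(y)$.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

We first record the limit mentioned in the introduction: for fixed $r\in(0,1)$,
\begin{equation}\label{E:horo}
 \lim_{\D\ni a\to 1}\big(\poi(0,a)-\poi(r,a)\big)\,=\,\frac12\log\frac{1+r}{1-r}.
\end{equation}
Indeed, $\poi(r,a)=\tanh^{-1}m$, where $m:=|a-r|/|1-ra|$ tends to $1$ as $a\to 1$. The identity
$1-m^2=(1-r^2)(1-|a|^2)/|1-ra|^2$ yields
\[
 \poi(0,a)-\poi(r,a)\,=\,\log\frac{1+|a|}{1+m}+\frac12\log\frac{1-r^2}{|1-ra|^2},
\]
and \eqref{E:horo} follows.

\begin{proof}[The proof of Theorem~\ref{T:main}]
Let us check that $(a)$ implies $(b)$, as is remarked in \cite{bharali} for the domains studied
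there. Suppose that the complex line through two distinct points $p,q\in\overline\OM$ misses
$\OM$. Then $p\in\bdy\OM$ and, since $\bdy\OM$ is $\smoo^1$-smooth, this line is tangent to
$\bdy\OM$ at $p$. Thus $q-p\in H_p(\bdy\OM)$, so $U_p(q-p)=(v',0)$ with $v'\neq 0$. By
convexity, $(tv',0)\in W\cap U_p(\overline\OM-p)$ for small $t>0$. Definition~\ref{D:supp} then
gives $0\geq F(tv')$, contrary to $(a)$.
\smallskip

Now assume $(b)$, and let $f$ be a complex geodesic of $\OM$. It is enough to show that $f$ has a
limit at each point of $\bdy\D$, and after a rotation we need only consider the point $1$. Choose
$r_k\in(0,1)$ with $r_k\to 1$ such that $f(r_k)$ converges, say to $q\in\overline\OM$. Suppose
that $f(\zt)$ does not tend to $q$ as $\zt\to 1$. Then there are $a_j\in\D$ with $a_j\to 1$ and
$f(a_j)\to p\in\overline\OM\setminus\{q\}$.
\smallskip

By $(b)$, there is a $\lambda\in\C$ with $p+\lambda(q-p)\in\OM$. We can therefore find $\delta>0$
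and $N$ such that, for all $j,k\geq N$, we have $f(a_j)\neq f(r_k)$ and the point
\[
 f(a_j)+\lambda\big(f(r_k)-f(a_j)\big)
\]
lies in $\OM$, at distance at least $\delta$ from $\bdy\OM$. Let $\eps$ be as in
Lemma~\ref{L:disc}, and let $M$ be the maximum of $K_\OM(f(0),\cdot\,)$ on the compact set
$E:=\{z\in\OM: d_\OM(z)\geq\eps\delta\}$. Neither $E$ nor $M$ depends on $j$ or $k$.
\smallskip

For $j,k\geq N$, Lemma~\ref{L:disc} provides a holomorphic map $g:\D\to\OM$ with
$g(a_j)=f(a_j)$ and $g(r_k)\in E$. Since $f$ is a complex geodesic,
\begin{align}
 \poi(0,a_j)\,=\,K_\OM(f(0),f(a_j))\,
 &\leq\,K_\OM(f(0),g(r_k))+K_\OM(g(r_k),g(a_j)) \notag \\
 &\leq\,M+\poi(r_k,a_j). \label{E:key}
\end{align}
Keep $k$ fixed and let $j\to\infty$. By \eqref{E:horo},
\[
 \frac12\log\frac{1+r_k}{1-r_k}\,\leq\,M \quad\forall k\geq N,
\]
which is impossible because $r_k\to 1$. Hence $f(\zt)\to q$ as $\zt\to 1$.
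\end{proof}

\begin{thebibliography}{99}

\bibitem{abateRaissy}
M. Abate and J. Raissy, \emph{Wolff--Denjoy theorems in nonsmooth convex domains},
Ann. Mat. Pura Appl. \textbf{193} (2014), 1503--1518.

\bibitem{bharali}
G. Bharali, \emph{Complex geodesics, their boundary regularity, and a Hardy--Littlewood-type
lemma}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 253--263; arXiv:1508.06955.

\bibitem{bharaliMasanta}
G. Bharali and R. Masanta, \emph{On some connections between Kobayashi geometry and
pluripotential theory}, arXiv:2505.16949.

\bibitem{BNT}
F. Bracci, N. Nikolov and P.\,J. Thomas, \emph{Visibility of Kobayashi geodesics in convex
domains and related properties}, Math. Z. \textbf{301} (2022), 2011--2035.

\bibitem{budzynska}
M. Budzy\'nska, \emph{The Denjoy--Wolff theorem in $\Cn$}, Nonlinear Anal. \textbf{75} (2012),
22--29.

\bibitem{graham}
I. Graham, \emph{Distortion theorems for holomorphic maps between convex domains in $\Cn$},
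Complex Variables Theory Appl. \textbf{15} (1990), 37--42.

\bibitem{JP}
M. Jarnicki and P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed.,
De Gruyter, Berlin, 2013.

\bibitem{lempert}
L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule},
Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{maitra}
A. Maitra, \emph{On the continuous extension of Kobayashi isometries}, Proc. Amer. Math. Soc.
\textbf{148} (2020), 3437--3451.

\bibitem{mercer}
P.\,R. Mercer, \emph{Complex geodesics and iterates of holomorphic maps on convex domains in
$\Cn$}, Trans. Amer. Math. Soc. \textbf{338} (1993), 201--211.

\bibitem{nikolov23}
N. Nikolov, \emph{Comparison and localization of invariant functions on strongly pseudoconvex
domains}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2052--2061.

\bibitem{nikolov26}
N. Nikolov, \emph{Kobayashi visibility of $\C$-strictly convex domains}, arXiv:2612.15852.

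\bibitem{nikolovSarkar}
N. Nikolov and A.\,D. Sarkar, \emph{Kobayashi visibility of strictly convex domains},
Int. J. Math. (2026), 2650095; arXiv:2610.12502.

\bibitem{zimmer}
A.\,M. Zimmer, \emph{Characterizing domains by the limit set of their automorphism group},
Adv. Math. \textbf{308} (2017), 438--482.

\end{thebibliography}

\end{document}
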